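\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{crl}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Two parity counts give an inscribed rectangle of aspect ratio $\sqrt{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hugelmeyer showed that, given $n\geq 2$, a smooth Jordan curve must inscribe a rectangle whose diagonals meet at a multiple of $\pi/n$. For $n=3$ such a rectangle has aspect ratio $\sqrt3$. We prove his theorem for all $n$ by counting, mod $2$, the crossings of curves in a disk and in a M\"obius strip.
\end{abstract}

\section{Introduction}

The chords of a Jordan curve form a M\"obius strip, and two chords with the same midpoint and length are the diagonals of a rectangle. This is how Vaughan found a rectangle on any Jordan curve \cite{Meyerson}. For smooth curves, Hugelmeyer \cite{H1} showed that the angle between the diagonals can be taken to be a multiple of $\pi/n$. His proof uses Batson's Heegaard Floer bound on the nonorientable slice genus when $n\geq3$, and the smooth inscribed square theorem when $n=2$. Feller and Golla \cite{FG} gave a proof by branched covers and intersection forms of 4-manifolds, which applies to locally $1$-Lipschitz curves. Greene and Lobb \cite{GL} obtained every angle from the theorem of Shevchishin and Nemirovski that $\C^2$ contains no Lagrangian Klein bottle. The most elementary earlier proof that we know, and the closest to ours, is Hugelmeyer's second one \cite[Corollary 1]{H2}. He caps off $n$ rotated copies of the strip to get disjoint projective planes in $\R\times\R P^3$, and orders them using triple cup products and Poincar\'e duality in their complements. A total order is incompatible with their cyclic symmetry.

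The proof below uses only intersection numbers of curves on surfaces. If the desired rectangle is missing, then an inscribed parallelogram with one of the prescribed angles has a long diagonal and a short one, and as the parallelogram moves these trace curves in the strip. Counting crossings gives two identities that cannot both hold. We take from \cite{H2} the description of a chord by midpoint, direction and length, and also the form of the contradiction: our identities play the roles of antisymmetry and transitivity of the order. Slicing at a fixed direction, as in our first count, appears in an early arXiv version of \cite{H2}. Our second count uses a device from the theory of knotted surfaces, where triple points are read as crossings of upper and lower double curves \cite{CKSS}. Our contribution is to observe that, once the outside of the Jordan curve is glued to the strip, these two counts replace all of the 4-manifold topology.

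Directions of lines are elements of $\R/\pi\Z$. A \emph{curve} in a surface is a smooth map from a compact $1$-manifold, possibly disconnected, and it is \emph{closed} if that manifold has no boundary. A \emph{crossing} of two curves is a pair of parameters with the same image. We use two standard instances of mod $2$ intersection theory \cite[Chapter 2]{GP}, for curves that cross transversely.
\begin{itemize}
\item[(A)] If two curves in a disk have two endpoints each, and these alternate around the boundary circle, then the number of crossings is odd.
\item[(B)] If two closed curves in a M\"obius strip are homologous to $p$ and $q$ times the core circle, then the number of crossings is $pq$ mod $2$.
\end{itemize}

\section{The Proof}

\begin{thm}
Suppose that $\gamma:S^1\to\C$ is injective and $C^1$, and that $\gamma'$ is never zero. Given an integer $n\geq2$, some four points of $\gamma$ are the vertices of a rectangle of aspect ratio $\tan(\frac{\pi k}{2n})$, where $k\in\{1,\dots,n-1\}$.
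\end{thm}

The topology is contained in the following lemma, in which $m$, $\theta$ and $\ell$ stand for midpoint, direction and length.

\begin{lem}
Let $N$ be a compact M\"obius strip and $D\subset\C$ a closed round disk. Let
\[ m:N\to D,\qquad \theta:N\to\R/\pi\Z,\qquad \ell:N\to\R \]
be continuous, with $m$ and $\theta$ smooth near $\partial N$. Suppose that $m^{-1}(\partial D)=\partial N$, that $m:\partial N\to\partial D$ is a diffeomorphism, and that $\theta(x)$ is the tangent direction of $\partial D$ at $m(x)$ for each $x\in\partial N$. Then for each $n\geq2$ there are $x,y\in N$ and $k\in\{1,\dots,n-1\}$ with
\[ m(y)=m(x),\qquad \theta(y)=\theta(x)+\pi k/n,\qquad \ell(y)=\ell(x). \]
\end{lem}

\begin{proof}
The letters $k,a,b$ will denote nonzero elements of $\Z/n\Z$. Put $\phi=(m,\theta)$, and call $(x,y)\in N^2$ a \emph{$k$-pair} if
\[ \phi(y)-\phi(x)=(0,\pi k/n). \]
The points of a pair are distinct and have the same image under $m$, so neither lies on $\partial N$. Assume for a contradiction that $\ell(x)\neq\ell(y)$ for every $k$ and every $k$-pair $(x,y)$.

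\medskip\noindent\emph{General position.}
We may suppose that $\phi$ is smooth and that the following systems are regular, meaning that their derivatives are surjective at every solution:
\begin{itemize}
\item[(i)] the three real equations on $N^2$ saying that $(x,y)$ is a $k$-pair;
\item[(ii)] for $a+b\neq0$, the six real equations on $N^3$ saying that $(x,y)$ is an $a$-pair and $(y,z)$ is a $b$-pair.
\end{itemize}
Indeed, by compactness our assumptions survive a uniformly small change of $\phi$ outside a fixed collar of $\partial N$, so we can first make $\phi$ smooth. Cover the compact set of points that occur in pairs by finitely many sets $\{\chi_i>0\}$, where each $\chi_i$ is a bump function supported in the interior of $N$, and $\theta$ varies by less than $\pi/2n$ on each support. Replace $\phi$ by $\phi+\sum\chi_iv_i$ with $v_i\in\C\times\R$ small. Every point of a pair is still covered, and no support contains both points of a pair. So at any solution of (i) or (ii), the $v_i$ move the two or three values of $\phi$ freely and independently. By the parametric transversality theorem \cite[\S2.3]{GP}, almost every small choice of the $v_i$ makes all the systems regular.

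\medskip\noindent\emph{The curves.}
By (i), the $k$-pairs form a closed $1$-manifold $P_k$. Since $\ell(x)-\ell(y)$ never vanishes on it,
\[ C_k=\{(x,y)\in P_k:\ell(x)>\ell(y)\} \]
is a union of components. The rest of $P_k$ is $C_{-k}$ with its coordinates exchanged. Projecting $C_k$ to $x$ and to $y$ gives two closed curves in $N$, the \emph{long curve} $L_k$ and the \emph{short curve} $S_k$. Along them the values of $\theta$ differ by a constant, so $\theta$ has the same mod $2$ degree on both. Call it $c_k\in\Z/2\Z$.

The degree of $\theta$ on $\partial N$ is $\pm2$, so its degree on the core circle is $\pm1$. Hence $L_k$ and $S_k$ are both homologous, mod $2$, to $c_k$ times the core.

\medskip\noindent\emph{A count in the disk.}
For a generic direction $t$, the number of $k$-pairs with $\theta(x)=t$ is $c_k+c_{-k}$ mod $2$. These pairs are the crossings of the two curves
\[ m:\theta^{-1}(t)\to D \qquad\text{and}\qquad m:\theta^{-1}(t+\pi k/n)\to D, \]
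which are transverse because $t$ is a regular value of $\theta(x)$ on $P_k$. The endpoints of each curve are the two ends of a diameter of $D$, and the two diameters are different. By (A),
\begin{equation}\label{one}
c_k+c_{-k}=1.
\end{equation}

\medskip\noindent\emph{A count in the strip.}
For $a+b\neq0$, let $T(a,b)$ be the number of triples $(x,y,z)$ with $(x,y)\in C_a$ and $(y,z)\in C_b$. These are the crossings of $S_a$ with $L_b$, which are transverse by (ii). By (B),
\[ T(a,b)\equiv c_ac_b \pmod 2. \]
Now consider the crossings of $L_a$ with $L_{a+b}$, that is, the triples with $(x,y)\in C_a$ and $(x,z)\in C_{a+b}$. Here $(y,z)$ is a $b$-pair, so these crossings are also transverse by (ii), and $\ell(y)\neq\ell(z)$. Those with $\ell(x)>\ell(y)>\ell(z)$ are exactly the triples counted by $T(a,b)$. Those with $\ell(x)>\ell(z)>\ell(y)$, written in the order $(x,z,y)$, are exactly the triples counted by $T(a+b,-b)$. Applying (B) again gives
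\begin{equation}\label{two}
c_ac_{a+b}=c_ac_b+c_{a+b}c_{-b}.
\end{equation}

If $c_a=c_b=c$, then by \eqref{one} this reads $c\,c_{a+b}=c+(1+c)\,c_{a+b}$, so $c_{a+b}=c$. Taking $b=1$ and $a=1,\dots,n-2$ in turn, we get $c_1=c_2=\dots=c_{n-1}$. But $c_{n-1}=c_{-1}\neq c_1$ by \eqref{one}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $M$ be the M\"obius strip of unordered pairs $\{s,t\}$ of points of $S^1$. On $M$, let $m$, $\theta$ and $\ell$ be the midpoint, direction and length of the chord from $\gamma(s)$ to $\gamma(t)$. When $s=t$, let $\theta$ be the tangent direction. These functions are continuous because $\gamma$ is injective and $\gamma'$ is continuous and nonzero.

Choose a closed round disk $D$ with $\gamma$ in its interior. By the Schoenflies theorem, the closed region $E$ between $\gamma$ and $\partial D$ is an annulus. Gluing $\{s,s\}\in M$ to $\gamma(s)\in E$ gives a M\"obius strip $N=M\cup E$ with boundary $\partial D$, and we give it a smooth structure that is the usual one near $\partial D$. On $E$, set $m(z)=z$ and $\ell(z)=0$. The tangent of a counterclockwise regular $C^1$ Jordan curve turns through a total angle of $2\pi$ \cite{Hopf}, so the tangent directions of $\gamma$ and $\partial D$ have the same degree. They therefore extend to a continuous map $\theta:E\to\R/\pi\Z$, which we may take to be smooth near $\partial D$. Midpoints of chords lie in the interior of $D$, so the hypotheses of Lemma 1 hold.

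Take $x$, $y$ and $k$ from the lemma. The points $x$ and $y$ are distinct and $m$ is injective on $E=\ell^{-1}(0)$, so their common length $d$ is positive. They are thus two chords of $\gamma$, of length $d$, that bisect each other at the angle $\pi k/n$. Their endpoints form a rectangle with sides $d\sin(\frac{\pi k}{2n})$ and $d\cos(\frac{\pi k}{2n})$.
\end{proof}

\begin{crl}
A square and a rectangle of aspect ratio $\sqrt3$ can be inscribed in any smooth Jordan curve.
\end{crl}

\begin{proof}
The case $n=2$ of Theorem 1 gives the ratio $\tan(\pi/4)=1$. The case $n=3$ gives $\tan(\pi/6)$ or $\tan(\pi/3)$, and in both cases the long side is $\sqrt3$ times the short side.
\end{proof}

\end{document}
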